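\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{A short proof of the limit theorems for Markov additive processes
with an $\L^2$-spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Markov additive process $(X_t,Y_t)$, in discrete or continuous
time, whose driving process is stationary and has a spectral gap on $\L^2$.
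Ferr\'e, Herv\'e and Ledoux proved that $Y_t$ satisfies (a)~the central
limit theorem, (b)~the local limit theorem, (c)~the Berry--Esseen bound and
(d)~the first-order Edgeworth expansion, with a nonlattice condition for (b)
and (d). We give a short, self-contained proof of all four statements. Two
moments suffice for (a) and (b), and three for (c) and (d). The proof rests
on one observation: at a fixed large time, the Fourier operators with small
frequency are close \emph{in operator norm} to a rank-one projection.
Banach's fixed point theorem can then replace the Keller--Liverani theorem,
and no operator has to be differentiated.
\end{abstract}

\section{Introduction}

Let $\T$ be $\N$ or $[0,\infty)$ and let $\X$ be any measurable space. A
Markov additive process (MAP) is a homogeneous Markov process
$(X_t,Y_t)_{t\in\T}$ on $\X\times\R^d$ whose transition kernels commute with
translations of the second coordinate:
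\begin{equation}\label{add}
Q_t(x,y;A\times B)=Q_t\big(x,0;A\times(B-y)\big).
\end{equation}
Examples are $Y_n=\sum_{k=1}^n\xi(X_{k-1},X_k)$ and
$Y_t=\int_0^t\xi(X_s)\,ds$ over a Markov process $(X_t)$. In general, the
driving process $(X_t)$ is Markov with semigroup
$P_t(x,A)=Q_t(x,0;A\times\R^d)$.

Let $\pi$ be an invariant probability measure for $(P_t)$, and let $\Pi f$ be
the constant function $\pi(f)$. We write $\|\cdot\|_p$ for the norm of the
complex space $\L^p(\pi)$, for the associated operator norm, and for the
$\L^p$-norm of a random variable. The assumptions are those of Ferr\'e,
Herv\'e and Ledoux \cite{FHL}.
\begin{description}
\item[(AS1)] $X_0\sim\pi$ and $Y_0=0$.
\item[(AS2)] $\rho(t):=\|P_t-\Pi\|_2\to0$ as $t\to\infty$.
\item[(AS3)] For a given exponent $\alpha\ge2$, there is a constant $K>0$
such that $\|Y_t\|_\alpha\le K$ for all $t\in(0,1]\cap\T$.
\item[(NL)] (Nonlattice condition.) One cannot find $a\in\R^d$, a closed
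subgroup $H\ne\R^d$ of $\R^d$ and a bounded measurable $\beta:\X\to\R^d$ with
$Y_1+\beta(X_1)-\beta(X_0)\in a+H$ a.s.
\end{description}
Under (AS1--AS3) we prove, for both time sets at once:
{\it
\begin{enumerate}[(a)]\setlength{\itemsep}{0mm}
\item the central limit theorem, if $\alpha=2$ (Theorem~\ref{clt});
\item the local limit theorem, if $\alpha=2$ and (NL) holds
(Theorem~\ref{llt});
\item the Berry--Esseen bound, if $d=1$ and $\alpha=3$ (Theorem~\ref{be});
\item the first-order Edgeworth expansion, if $d=1$, $\alpha=3$ and (NL)
holds (Theorem~\ref{edg}).
\end{enumerate}}
\noindent As usual, (b)--(d) concern a nondegenerate Gaussian limit. These
statements contain the main result of \cite{FHL}, that is, Theorems 3.1, 3.2
and 4.1--4.4 there, in which (c) and (d) require $\alpha>3$.

The spectral approach to such theorems goes back to Nagaev \cite{Nag} and to
Guivarc'h and Hardy \cite{GH}. Under (AS2) it meets an obstacle: the Fourier
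operators $S_t(\zeta)$ need not be norm continuous in the frequency $\zeta$.
Herv\'e and P\`ene \cite{HP} overcome this for additive functionals by the
Keller--Liverani perturbation theorem \cite{KL}, and they differentiate the
resolvent along a chain of Banach spaces. In \cite{FHL}, statements (b)--(d)
are derived from that theory, statement (a) comes from the central limit
theorem for $\rho$-mixing sequences, and continuous time requires a further
differentiation argument. The exponent $\alpha=3$ was reached by Herv\'e
\cite{Her} in the Berry--Esseen theorem for sums $\sum\xi(X_k)$. Later,
P\`ene \cite{Pen} obtained limit theorems for Markov random walks under
optimal moment assumptions, by adding a weak compactness argument to the
Keller--Liverani theorem. We therefore claim no priority for the exponent.
Our contribution is the proof, which uses none of these results and has three
ingredients.
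\begin{itemize}\setlength{\itemsep}{0mm}
\item The jumps of $\zeta\mapsto S_t(\zeta)$ in operator norm are at most
$2\sqrt{\rho(t)}$ (Lemma~\ref{key}). So at one large time $m$, the operator
$S_m(\zeta)$ is a small perturbation of $\Pi$ for all small $\zeta$, and a
contraction produces its leading eigenfunction.
\item One integral identity, (\ref{identity}), gives the expansion of the
leading eigenvalue to order two or three, by H\"older's inequality.
\item Away from $\zeta=0$, a Poincar\'e inequality turns approximate
eigenfunctions into exact ones, which (NL) forbids. Lemma~\ref{key} makes the
resulting decay locally uniform.
\end{itemize}
Besides elementary functional analysis and Fourier analysis, we use only the
Riesz--Thorin theorem and Esseen's smoothing inequality.

Section~\ref{sec-gap} proves the norm estimate. Section~\ref{sec-cf} studies
the characteristic function of $Y_t$, and Section~\ref{sec-lim} deduces
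(a)--(d) by the classical Fourier arguments.

\section{Fourier operators under the $\L^2(\pi)$-spectral gap property}
\label{sec-gap}

Conditions (AS1--AS3) are in force from now on, with $\alpha\in\{2,3\}$.

\subsection{Basic facts}

By (\ref{add}) and the Markov property, the conditional law of
$(X_{s+t},Y_{s+t}-Y_s)$ given the process up to time $s$ is
$Q_t(X_s,0;\cdot)$. In particular $Y_{s+t}-Y_s$ has the law of $Y_t$, so that
$\|Y_t\|_\alpha\le\lceil t\rceil K$. The map $t\mapsto\E[Y_t]$ is additive and
locally bounded, hence linear. Replacing $Y_t$ by $Y_t-t\,\E[Y_1]$ preserves
all the conditions above (with $2K$ for $K$), so we assume that
\[
\E[Y_t]=0\qquad(t\in\T).
\]
For $\zeta\in\R^d$, define the Fourier operators and the characteristic
function by
\[
S_t(\zeta)f(x):=\E\big[e^{i\ps{\zeta}{Y_t}}f(X_t)\,\big|\,X_0=x\big],\qquad
\varphi_t(\zeta):=\E\big[e^{i\ps{\zeta}{Y_t}}\big]=\pi\big(S_t(\zeta)1\big).
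\]
We have $S_t(0)=P_t$ and $|S_t(\zeta)f|\le P_t|f|$, so
$\|S_t(\zeta)\|_p\le1$ for $1\le p\le\infty$. Conditioning at time $s$ gives
$S_{s+t}(\zeta)=S_s(\zeta)S_t(\zeta)$.

\subsection{Almost continuity in operator norm}

\begin{lem}\label{key}
For all $t\in\T$ and $\zeta,\zeta'\in\R^d$,
\[
\|S_t(\zeta)-S_t(\zeta')\|_2^2\le2\,|\zeta-\zeta'|\,\|Y_t\|_2+4\rho(t).
\]
\end{lem}
\begin{proof}
Let $\|f\|_2=1$ and $u:=|S_t(\zeta)f-S_t(\zeta')f|$. Then $\|u\|_2\le2$, and
\[
\pi(u)\le|\zeta-\zeta'|\,\E\big[|Y_t|\,|f(X_t)|\big]
\le|\zeta-\zeta'|\,\|Y_t\|_2,\qquad
u\le2P_t|f|\le2+2(P_t-\Pi)|f|.
\]
Multiply the last inequality by $u$ and integrate:
$\|u\|_2^2\le2\pi(u)+2\rho(t)\|u\|_2$.
\end{proof}

Fix an integer $m\ge1$ with $\rho(m)\le10^{-5}$, and set $r:=10^{-5}/(mK)$.
For $|\zeta|\le r$, Lemma~\ref{key} with $\zeta'=0$ shows that
$A:=S_m(\zeta)-\Pi$ satisfies $\|A\|_2\le1/100$. Also $\|A\|_1\le2$ and
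$\|A\|_\infty\le2$. The Riesz--Thorin theorem bounds both $\|A\|_{3/2}$ and
$\|A\|_3$ by $2^{1/3}\|A\|_2^{2/3}$. Hence
\begin{equation}\label{close}
\|S_m(\zeta)-\Pi\|_p\le\tfrac1{10}\qquad
\text{for }|\zeta|\le r\text{ and }p\in\{\tfrac32,2,3\}.
\end{equation}

\begin{rem}
The two bounds on $u$ are of the kind used in \cite{HP,FHL} to check the
hypotheses of the Keller--Liverani theorem. Multiplying them together is what
makes that theorem unnecessary. The term $4\rho(t)$ cannot be omitted: if
$\pi=\mathcal N(0,1)$, $P_1=(I+\Pi)/2$ and $Y_n=X_1+\dots+X_n$, then
$\|S_1(\zeta)-P_1\|_2\ge1-|\zeta|/2$ for every $\zeta\neq0$.
\end{rem}

\section{The characteristic function of the additive component}\label{sec-cf}

\subsection{Operators close to $\Pi$}

The next lemma is an elementary case of the classical perturbation theory of
a simple eigenvalue; see \cite{Kato}, and \cite{Klo} for quantitative uses of
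that theory for Markov chains.

\begin{lem}\label{fix}
Let $S=\Pi+A$ act on $\L^p(\pi)$, with $\|A\|_p\le1/10$. Let $\delta$ be the
norm of the linear form $f\mapsto\pi(Af)$, and let
$\mathcal B:=\{f:\pi(f)=1,\ \|f\|_p\le2\}$. There is $h\in\mathcal B$ such
that $Sh=\lambda h$, where $\lambda:=1+\pi(Ah)$ satisfies
$|\lambda-1|\le1/5$. Moreover,
\begin{align}
\|h-f\|_p&\le6\,\|Sf-f\|_p&&(f\in\mathcal B),\label{approx}\\
|\pi(S^nf)-\lambda^n\pi(f)|&\le2\delta\,|\lambda|^n\,\|f-\pi(f)h\|_p
&&(f\in\L^p(\pi),\ n\ge0).\label{power}
\end{align}
\end{lem}
\begin{proof}
The map $F(f):=1+Af-\pi(Af)f$ sends $\mathcal B$ into itself, with Lipschitz
constant at most $\frac1{10}+\frac2{10}+\frac2{10}=\frac12$. Its fixed point
$h$ satisfies $Sh=1+Ah=\lambda h$, and $|\pi(Ah)|\le1/5$. For
$f\in\mathcal B$ we have $\|h-f\|_p\le2\|F(f)-f\|_p$ and
$F(f)-f=(Sf-f)-\pi(Sf-f)f$. This proves (\ref{approx}).

In (\ref{power}) we may subtract $\pi(f)h$ from $f$ and so assume $\pi(f)=0$.
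Then $Sf=\pi(Af)h+Nf$, where the operator $Nf:=Af-\pi(Af)h$ satisfies
$\pi\circ N=0$ and $\|N\|_p\le3/10$. Iterating,
\[
|\pi(S^nf)|=\Big|\sum_{k=0}^{n-1}\lambda^{n-1-k}\,\pi(AN^kf)\Big|
\le\frac{\delta\,|\lambda|^n\|f\|_p}{|\lambda|-3/10}
\le2\delta\,|\lambda|^n\|f\|_p.\qedhere
\]
\end{proof}

\subsection{Expansion near the origin}

In this subsection the bounds $O(\cdot)$ hold for all $|\zeta|\le r$ and all
$t\in\T$, with constants depending only on $d$, $m$ and $K$. The symbol
$o(\cdot)$ refers to $\zeta\to0$.

\begin{pro}\label{near}
There are a complex function $\Lambda$ on $\{|\zeta|\le r\}$ and a
nonnegative symmetric matrix $\Sigma$ such that
\begin{equation}\label{exp2}
\varphi_t(\zeta)=e^{t\Lambda(\zeta)}\big(1+O(|\zeta|^2)\big),\qquad
\Lambda(\zeta)=-\tfrac12\ps{\zeta}{\Sigma\zeta}+o(|\zeta|^2).
\end{equation}
If $d=1$ and $\alpha=3$, then, writing $\sigma^2$ for $\Sigma$,
\begin{equation}\label{exp3}
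\Lambda(\zeta)=-\tfrac12\sigma^2\zeta^2+\tfrac16(i\zeta)^3\mu(\zeta),
\end{equation}
where $\mu(\zeta)=O(1)$ and $\mu(\zeta)$ has a real limit $\mu_3$ as
$\zeta\to0$.
\end{pro}
\begin{proof}
\emph{Step 1: factorisation.} By (\ref{close}), Lemma~\ref{fix} applies to
$S:=S_m(\zeta)$ with $p=\alpha$. It gives $h$ and $\lambda$, which depend on
$\zeta$. Since $\pi(Af)=\E[(e^{i\ps{\zeta}{Y_m}}-1)f(X_m)]$, we have
$\delta=O(|\zeta|)$. For $v\in[0,m]\cap\T$, the variable $Y_v$ is centred and
$\|Y_v\|_\alpha\le mK$, so
\[
\|S_v(\zeta)1-1\|_\alpha=O(|\zeta|),\qquad\varphi_v(\zeta)=1+O(|\zeta|^2).
\]
Taking $f=1$ in (\ref{approx}), we get
\begin{equation}\label{first}
\|h-1\|_\alpha=O(|\zeta|),\qquad
\lambda=\varphi_m(\zeta)+\pi\big(A(h-1)\big)=1+O(|\zeta|^2).
\end{equation}
Write $t=nm+v$ with $n\in\N$ and $0\le v<m$. Then (\ref{power}) with
$f=S_v(\zeta)1$ gives $\varphi_t(\zeta)=\lambda^n(1+O(|\zeta|^2))$. Set
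$\Lambda:=m^{-1}\log\lambda$, with the principal logarithm. As
$e^{-v\Lambda}=1+O(|\zeta|^2)$, the first part of (\ref{exp2}) follows.

\smallskip
\emph{Step 2: an identity for $\lambda$.} The adjoint $\check P$ of $P_m$ is
given by $\check Pf(X_m)=\E[f(X_0)\mid X_m]$. By (\ref{close}) at $\zeta=0$
and duality, $P_m-\Pi$ and $\check P-\Pi$ have norm at most $1/10$ on
$\L^\alpha(\pi)$. Neumann series therefore give centred $\R^d$-valued
solutions $g,\check g$, with $\L^\alpha$-norms $O(1)$, of the Poisson
equations
\[
g-P_mg=\E[Y_m\mid X_0=\cdot\,],\qquad
\check g-\check P\check g=\E[Y_m\mid X_m=\cdot\,].
\]
Put
\[
M:=Y_m+\check g(X_0)-\check g(X_m),\qquad
R:=e^{i\ps{\zeta}{M}}-1-i\ps{\zeta}{M},\qquad
u:=e^{i\ps{\zeta}{\check g}}\,h.
\]
Multiplying $\lambda h=Sh$ by $e^{i\ps{\zeta}{\check g}}$ and integrating
gives $\lambda\,\pi(u)=\E[e^{i\ps{\zeta}{M}}u(X_m)]$. The second Poisson
equation says that $\E[M\mid X_m]=0$. Hence
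\begin{equation}\label{identity}
(\lambda-1)\,\pi(u)=\E\big[R\,u(X_m)\big].
\end{equation}
From (\ref{first}), $\pi(h)=1$ and $\pi(\check g)=0$ we obtain
$\|u-1\|_\alpha=O(|\zeta|)$ and
\[
\pi(u)=\pi\big(e^{i\ps{\zeta}{\check g}}\big)
+\pi\big((e^{i\ps{\zeta}{\check g}}-1)(h-1)\big)=1+O(|\zeta|^2).
\]
Since $\lambda-1=O(|\zeta|^2)$, the left side of (\ref{identity}) equals
$\log\lambda+O(|\zeta|^4)$. Thus
\begin{equation}\label{main}
m\Lambda(\zeta)=\E[R]+\E\big[R\,(u(X_m)-1)\big]+O(|\zeta|^4).
\end{equation}

\emph{Step 3: order two.} Note that $M$ does not depend on $\zeta$. By
dominated convergence, $\E[R]=-\frac12\E[\ps{\zeta}{M}^2]+o(|\zeta|^2)$ and
$\|R\|_2=o(|\zeta|)$. The second term on the right of (\ref{main}) is then
$o(|\zeta|^2)$, by the Cauchy--Schwarz inequality. This proves (\ref{exp2}),
with $\Sigma:=m^{-1}\E[MM^{\top}]$.

\smallskip
\emph{Step 4: order three.} Let $d=1$ and $\alpha=3$. For small $\zeta$, the
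function $f:=1+i\zeta g$ lies in $\mathcal B$, and the first Poisson equation
gives
\[
Sf-f=\E\big[(e^{i\zeta Y_m}-1-i\zeta Y_m)+i\zeta\,(e^{i\zeta Y_m}-1)\,g(X_m)
\,\big|\,X_0=\cdot\,\big].
\]
This is $o(|\zeta|)$ in $\L^3$, by dominated convergence. So (\ref{approx})
yields $(h-1)/(i\zeta)\to g$ in $\L^3$. By dominated convergence again,
\[
\frac{u-1}{i\zeta}\to g+\check g\ \text{ in }\L^3,\qquad
\frac{R}{(i\zeta)^2}\to\frac{M^2}{2}\ \text{ in }\L^{3/2},\qquad
\frac{\E[R]+\frac12m\sigma^2\zeta^2}{(i\zeta)^3}\to\frac{\E[M^3]}{6},
\]
and each of the three quotients is $O(1)$ in the corresponding norm. Now
(\ref{main}) and H\"older's inequality give (\ref{exp3}), with
\[
\mu_3=\frac1m\,\E\big[M^3+3M^2\,(g+\check g)(X_m)\big].\qedhere
\]
\end{proof}

\begin{rem}
The passage from $Y_m$ to $M$ is Gordin's martingale--coboundary
decomposition \cite{Gor}, in reversed time. Herv\'e \cite{Her} already used
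such a decomposition to expand the eigenvalue, through a separate estimate on
the characteristic function of the whole martingale. Here a single increment
is enough.
\end{rem}

\subsection{Decay away from the origin}

\begin{pro}\label{far}
Assume (NL). Then $\varphi_t\to0$ exponentially fast as $t\to\infty$,
uniformly on each compact subset of $\R^d\setminus\{0\}$.
\end{pro}
\begin{proof}
Fix $\zeta\neq0$. It suffices to show that $S_1(\zeta)$ has spectral radius
less than $1$ on $\L^2(\pi)$. Indeed, in that case
$\|S_n(\zeta)\|_2+2\sqrt{\rho(n)}<1/2$ for some integer $n\ge1$. By
Lemma~\ref{key}, $\|S_n(\zeta')\|_2\le1/2$ for all $\zeta'$ near $\zeta$. So
$|\varphi_t(\zeta')|\le2^{-\lfloor t/n\rfloor}$ for these $\zeta'$, and a
finite covering finishes the proof.

We shall use the Poincar\'e inequality
\begin{equation}\label{poinc}
\|f-\pi(f)\|_2\le2\|f-P_mf\|_2\le2\|f(X_m)-f(X_0)\|_2
\le2m\,\|f(X_1)-f(X_0)\|_2,
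\end{equation}
whose three steps follow from $\rho(m)\le1/2$, Jensen's inequality and
stationarity.

Suppose that the spectrum of $S_1(\zeta)$ contains a point $e^{ib}$ with
$b\in\R$. As $\|S_1(\zeta)\|_2\le1$, this is a boundary point of the
spectrum, hence an approximate eigenvalue: there are $f_k$ with $\|f_k\|_2=1$
and $\|S_1(\zeta)f_k-e^{ib}f_k\|_2\to0$. Set $Z:=e^{i\ps{\zeta}{Y_1}-ib}$ and
consider the continuous seminorm $D(f):=\|Zf(X_1)-f(X_0)\|_2$. Then
\[
D(f_k)^2=2-2\operatorname{Re}\,
\pi\big(\overline{f_k}\,e^{-ib}S_1(\zeta)f_k\big)\longrightarrow0.
\]
Applying (\ref{poinc}) to $|f_k|$ gives
$\big\||f_k|-\pi(|f_k|)\big\|_2\le2mD(f_k)$. Since $\|f_k\|_2=1$, it follows
that $|f_k|\to1$ in $\L^2$. We may thus replace $f_k$ by $f_k/|f_k|$ (by $1$
where $f_k=0$), and assume that $|f_k|=1$ and $D(f_k)\to0$.

Next apply (\ref{poinc}) to $f_k\overline{f_l}$. As $Z\overline Z=1$, we get,
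with $c_{kl}:=\pi(f_k\overline{f_l})$,
\[
\|f_k-c_{kl}f_l\|_2=\|f_k\overline{f_l}-c_{kl}\|_2
\le2m\big(D(f_k)+D(f_l)\big).
\]
So, given $\varepsilon>0$, there is $l$ such that all $f_k$ with $k\ge l$ lie
within $\varepsilon$ of the compact set $\{cf_l:|c|\le1\}$. The sequence
$(f_k)$ is therefore totally bounded in $\L^2(\pi)$, and it has a limit point
$f$ with $|f|=1$ and $D(f)=0$. Write $f=e^{i\theta}$ with $\theta$ real,
bounded and measurable. The relation $Zf(X_1)=f(X_0)$ a.s.\ contradicts (NL),
with $\beta=\theta\,\zeta/|\zeta|^2$, $a=b\,\zeta/|\zeta|^2$ and
$H=\{y:e^{i\ps{\zeta}{y}}=1\}$.
\end{proof}

\begin{rem}
For this decay, \cite{FHL} refers to the arguments of \cite[Section~5]{HP}.
The compactness argument above follows an idea from ergodic theory: the
circle-valued coboundaries of a strongly ergodic action form a closed set
(see Schmidt \cite{Sch}).
\end{rem}

\section{The central limit theorem and its refinements}\label{sec-lim}

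Given Propositions~\ref{near} and~\ref{far}, the remaining arguments are the
classical ones for independent summands \cite[Chapter~10]{Bre},
\cite[Chapter~XVI]{Fel}. We include them for completeness. Recall that $Y_t$
is centred. All limits are taken as $t\to\infty$ in $\T$.

\subsection{The central limit theorem}

\begin{thm}\label{clt}
Assume (AS1--AS3) with $\alpha=2$. Then $\E[Y_tY_t^\top]-t\Sigma$ is bounded
in $t$, and $Y_t/\sqrt t$ converges in distribution to $\mathcal N(0,\Sigma)$.
\end{thm}
\begin{proof}
By (\ref{exp2}), $\varphi_t(\zeta/\sqrt t)\to e^{-\ps{\zeta}{\Sigma\zeta}/2}$
for every $\zeta$, which gives the convergence. For fixed $t$, compare the
second-order terms at $\zeta=0$ in (\ref{exp2}). This gives
$|\E[\ps{\zeta}{Y_t}^2]-t\ps{\zeta}{\Sigma\zeta}|\le C|\zeta|^2$, where $C$
depends only on $d$, $m$ and $K$.
\end{proof}

\subsection{The local limit theorem}

\begin{thm}\label{llt}
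Assume (AS1--AS3) with $\alpha=2$, (NL), and $\det\Sigma>0$. For every
continuous function $G$ on $\R^d$ with compact support,
\[
\nu_t(G):=\sqrt{\det\Sigma}\,(2\pi t)^{d/2}\,\E[G(Y_t)]
\longrightarrow\int_{\R^d}G(y)\,dy.
\]
\end{thm}
\begin{proof}
First let $W$ be a continuous integrable function whose Fourier transform
$\widehat W(\zeta)=\int e^{-i\ps{\zeta}{y}}W(y)\,dy$ has compact support. By
Fourier inversion,
\[
\nu_t(W)=\sqrt{\det\Sigma}\,\Big(\frac t{2\pi}\Big)^{d/2}
\int\widehat W(\zeta)\,\varphi_t(\zeta)\,d\zeta.
\]
By (\ref{exp2}) there is $r_0>0$ such that
$|\varphi_t(\zeta)|\le2e^{-t\ps{\zeta}{\Sigma\zeta}/4}$ for $|\zeta|\le r_0$
and all $t$. The contribution of $|\zeta|\ge r_0$ tends to $0$ by
Proposition~\ref{far}. On $|\zeta|<r_0$, substitute $\zeta=s/\sqrt t$ and use
dominated convergence. We obtain $\nu_t(W)\to\widehat W(0)=\int W$.

The function
$W_0(y):=\prod_{j=1}^d\big(\sin^2y_j+\sin^2(\sqrt2\,y_j)\big)/y_j^2$ is
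strictly positive, and every $W(y)=e^{i\ps{s}{y}}W_0(y)$, $s\in\R^d$, is of
the above type. By L\'evy's continuity theorem, the finite measures
$W_0\,d\nu_t$ converge weakly to $W_0\,dy$. Integrate the bounded continuous
function $G/W_0$ against them.
\end{proof}

\subsection{Rate of convergence in dimension one}

Let $d=1$, so that $\sigma^2=\lim\E[Y_t^2]/t$. Let $\Phi$ and $\eta$ be the
distribution function and the density of $\mathcal N(0,1)$. When $\sigma>0$,
set $F_t(a):=\P\{Y_t\le a\sigma\sqrt t\}$.

\begin{thm}\label{be}
Assume (AS1--AS3) with $\alpha=3$, and $\sigma>0$. There is a constant $B$,
depending only on $m$ and on an upper bound for $K/\sigma$, such that
\[
\sup_{a\in\R}|F_t(a)-\Phi(a)|\le\frac B{\sqrt t}\qquad(t\in\T,\ t>0).
\]
\end{thm}

\begin{thm}\label{edg}
If (NL) holds as well, then, uniformly in $a\in\R$,
\[
F_t(a)=\Phi(a)+\frac{\mu_3}{6\sigma^3\sqrt t}\,(1-a^2)\,\eta(a)
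+o\Big(\frac1{\sqrt t}\Big).
\]
\end{thm}

We use Esseen's smoothing inequality \cite[XVI.3, Lemma~2]{Fel}. Let $F$ be a
distribution function with mean zero and characteristic function $\varphi$.
Let $G$ be a real function with $G(-\infty)=0$ and with a bounded integrable
derivative, such that $\gamma(s):=\int e^{isa}G'(a)\,da$ is of class $C^1$,
$\gamma(0)=1$ and $\gamma'(0)=0$. Then, for every $T>0$,
\begin{equation}\label{esseen}
\sup|F-G|\le\frac1\pi\int_{-T}^T\frac{|\varphi(s)-\gamma(s)|}{|s|}\,ds
+\frac{24\sup|G'|}{\pi T}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{be} and~\ref{edg}]
Dividing $Y_t$ by $\sigma$, we may assume $\sigma=1$. We may also assume
$t\ge1$, by taking $B\ge1$. Below, $C$ and $r_0$ depend only on $m$ and $K$.
Set
\[
G_t(a):=\Phi(a)+\frac{\mu_3}{6\sqrt t}(1-a^2)\eta(a),\qquad
\gamma_t(s):=\int e^{isa}G_t'(a)\,da
=e^{-s^2/2}\Big(1+\frac{\mu_3(is)^3}{6\sqrt t}\Big),
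\]
and $\Delta_t(s):=\sqrt t\,|\varphi_t(s/\sqrt t)-\gamma_t(s)|/|s|$. Since
$|\mu_3|\le C$, inequality (\ref{esseen}) gives, for every $L>0$,
\begin{equation}\label{smooth}
\sqrt t\,\sup|F_t-G_t|\le\int_{|s|\le L\sqrt t}\Delta_t(s)\,ds+\frac CL.
\end{equation}
By Proposition~\ref{near}, for $|s|\le r\sqrt t$,
\[
\varphi_t(s/\sqrt t)=e^{-s^2/2}\,e^{w}\big(1+O(s^2/t)\big),\qquad
w:=\frac{(is)^3\mu(s/\sqrt t)}{6\sqrt t}.
\]
Hence $\Delta_t(s)\to0$ for each $s\ne0$. Choose $r_0\in(0,r]$ so that
$|w|\le s^2/4$ whenever $|s|\le r_0\sqrt t$. As $|e^w-1|\le|w|e^{|w|}$,
\begin{equation}\label{dom}
\Delta_t(s)\le C\,(|s|+s^2)\,e^{-s^2/4}\qquad(0<|s|\le r_0\sqrt t).
\end{equation}
Take $L=r_0$ in (\ref{smooth}). Since $\sup|G_t-\Phi|\le C/\sqrt t$,
Theorem~\ref{be} follows.

Now assume (NL) and fix $L>r_0$. The integral of $\Delta_t$ over
$|s|\le r_0\sqrt t$ tends to $0$, by (\ref{dom}) and dominated convergence.
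The rest of the integral in (\ref{smooth}) is at most
\[
\sqrt t\int_{r_0\le|\zeta|\le L}
\big(|\varphi_t(\zeta)|+|\gamma_t(\zeta\sqrt t)|\big)\frac{d\zeta}{|\zeta|},
\]
which tends to $0$ by Proposition~\ref{far}. So
$\limsup\sqrt t\,\sup|F_t-G_t|\le C/L$. Letting $L\to\infty$ proves
Theorem~\ref{edg}.
\end{proof}

\begin{rem}
If a family of MAPs satisfies (AS2) uniformly, one integer $m$ serves the
whole family. The constants in Theorems~\ref{clt} and~\ref{be} are then
uniform as soon as $K$, respectively $K/\sigma$, is bounded. This gives the
parametric bounds of \cite[Theorem~5.1]{FHL}, on which the application to
$M$-estimators in that paper is based.
\end{rem}

\section{Conclusion}

Under an $\L^2$-spectral gap, the discontinuity of the Fourier operators
becomes negligible after a fixed time. This reduces the four limit theorems
for stationary MAPs to a fixed point argument, one identity for the
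eigenvalue and a Poincar\'e inequality, under the moment conditions of the
independent case. We have not revisited the complements in \cite{FHL} on
non-stationary initial laws and on the functional central limit theorem.
Lemma~\ref{key} uses the order structure and the scalar product of
$\L^2(\pi)$, and we make no claim about the more general Banach spaces
covered by \cite{HP,Pen}.

\end{document}
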